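# Exact pre-classical solutions in loop quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a method for constructing exact pre-classical solutions of the partial difference equations of Bianchi I loop quantum cosmology, and prove that it converges. For the LRS model with cosmological constant we determine all pre-classical solutions of the integer sector in the continuum limit. They are precisely the continuous Wheeler–DeWitt solutions that vanish at zero volume. Every wave-packet profile occurs, with or without a cosmological constant, and the optimal uniform error on an $N\times N$ grid is of order $N^{-1/4}$. We also show that every Wheeler–DeWitt wave packet of the full Bianchi I model is a mean-square limit of exact integer-sector solutions.

## I. Introduction

In loop quantum cosmology (LQC) the Hamiltonian constraint is a difference equation in the triad eigenvalues [1]. It has more solutions than the Wheeler–DeWitt equation, and the additional ones alternate in sign from site to site. Solutions in which these oscillations are suppressed are called *pre-classical* [2]. It has been unclear whether anisotropic models have enough of them, particularly in the integer sector, where the lattice passes through zero volume. Generating function analyses found too few to build general wave packets in the locally rotationally symmetric (LRS) vacuum Bianchi I model [3], and none in the full model, with or without a cosmological constant [4]. Later constructions used non-integer sectors [5], or added matter or changed the constraint [6]. Local conditions for a continuum approximation were given in [7].

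Connors and Khanna [8] treated non-separable equations numerically by expanding in a smooth basis. They computed an approximate solution of the LRS model with cosmological constant on a $25\times25$ grid, and suggested that this constant enlarges the space of pre-classical solutions. Their method was developed further in [9]. It comes without a convergence proof, and stepping through the recursion is von Neumann unstable on part of the grid [9,10].

In this paper we construct exact solutions with proved error bounds. We keep the idea of a basis, but choose one that carries the unavoidable alternating component into a thin layer near zero volume. The remaining residual is removed by one least-squares solve, which we control over the whole grid, including its unstable part. We give pre-classicality a precise meaning through the continuum limit of [2]. In this limit the Immirzi parameter $\gamma$ tends to zero, while the cosmological constant $\Lambda$ and the range of the triads stay fixed. The grid size is then $N\propto1/\gamma$, and the cosmological term is $\beta\propto\gamma^3\Lambda$, so $b=\beta N^3$ is fixed.

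Section II contains the one-parameter tools. In Section III we classify the pre-classical solutions of the equation of [8], and in Section IV we treat the full Bianchi I model. Throughout, $h=1/N$, and $C$ denotes constants independent of $N$ and of the lattice site.

## II. One-parameter difference equations

Write $Da_n=a_{n+1}-a_{n-1}$ and $\Theta=nD$. Separation of variables leads to $\Theta a=\lambda a$. In place of its solutions we use
$$e_n(w)=\frac{nw\,(1-w)^{n-1}}{(1+w)^{n+1}},\qquad e_0=0,\qquad \phi(\xi)=\xi e^{-2\xi}.$$
Up to normalization, the $e_n$ are $SU(1,1)$ coherent states. Such states, and the algebra used in Lemma 2, are familiar from isotropic LQC [11].

**Lemma 1.** For $w>0$, $n\ge1$ and $j\ge0$:

(a) $\Theta e_n=2w\partial_we_n$ and $e_n(1/w)=(-1)^{n-1}e_n(w)$.

(b) $|(w\partial_w)^je_n|\le C_j\,\xi e^{-\xi/14}$, where $\xi=n\min(w,1/w)$. In particular, this derivative is $O(\min(1,n/w))$, and its norm in $L^1(dw/w)$ is bounded uniformly in $n$.

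(c) $|e_n(w)-\phi(nw)|\le C\min(1,w^2)$, and uniformly in $w$,
$$e_n(w)=\phi(nw)+(-1)^{n-1}\phi(n/w)+O(n^{-2}).$$

*Proof.* Put $\zeta=(1-w)/(1+w)$. Then $e_n=\frac n4(1-\zeta^2)\zeta^{n-1}$ and $2w\partial_w=-(1-\zeta^2)\partial_\zeta$. Both sides of the first identity in (a) equal $\frac n4(1-\zeta^2)[(n+1)\zeta^n-(n-1)\zeta^{n-2}]$. The second holds because $w\to1/w$ sends $\zeta\to-\zeta$.

For complex $w$ with $|\arg w|\le\pi/4$ and $|w|\le2$, we have $|\zeta|^2=1-4\,\mathrm{Re}\,w/|1+w|^2\le e^{-2|w|/7}$. Hence $|e_n|\le Cn|w|e^{-n|w|/7}$. Cauchy's estimate on the disc of radius $w/2$ about $w$ gives (b) for $0<w\le1$, and (a) gives it for $w\ge1$.

For $w\le1/2$ we have $e_n=nw(1-w^2)^{-1}\exp(-2n\,\mathrm{artanh}\,w)$, so
$$|e_n-\phi(nw)|\le Cw^2(1+nw)\phi(nw)\le C\min(w^2,n^{-2}).$$
For $1/2\le w\le1$, both $e_n$ and $\phi(nw)$ are exponentially small in $n$. So is $\phi(n/w)$ for all $w\le1$. This proves (c) for $w\le1$. The case $w\ge1$ follows from (a) and boundedness. ∎

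We next prepare the least-squares step. Arrays with $d$ positive integer indices are extended by zero to index $0$. We give them the norm
$$\|u\|^2=\sum\frac{|u|^2}{m_1\cdots m_d},$$
and set $G=\{1,\dots,N\}^d$. For a chosen index $m$, put $Ku_m=m(u_{m+1}+u_{m-1})$ and $L_\tau=e^{-\tau m}Le^{\tau m}$ for any operator $L$. On finitely supported arrays, direct computation gives
$$\Theta^*=-\Theta,\qquad K^*=K,\qquad[\Theta,K]=4m,\qquad\Theta_\tau=\cosh\tau\,\Theta+\sinh\tau\,K.\tag{1}$$

**Lemma 2.** Let $P=Z+Y\Theta_m$, where $Y^*=Y$ and $Z^*=-Z$ are commuting difference operators in the other indices. For $\tau>0$ and finitely supported $u$,
$$\|(P_\tau)^*u\|^2\ge4\tau\,\|\sqrt m\,Yu\|^2.$$

*Proof.* By (1), $P_\tau=A+S$, where $A=Z+\cosh\tau\,Y\Theta_m$ is antisymmetric and $S=\sinh\tau\,YK$ is symmetric. Moreover $[A,S]=2\sinh(2\tau)\,mY^2$. Now use
$$\|(S-A)u\|^2=\|Su\|^2+\|Au\|^2+\langle u,[A,S]u\rangle.\qquad∎$$

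This is a Carleman estimate. Estimates of this type for discrete wave equations generally need an additional high-frequency term [12]. Here the exact commutator makes one unnecessary. We combine it with the standard duality argument [13].

**Lemma 3.** Let $L$ be a linear operator such that the values of $Lv$ on $G$ involve only sites with all indices at most $N+1$. Suppose that $\tau=\kappa h>0$, that $\mu>0$ on $G$, and that $\|(L_\tau)^*u\|\ge\|\mu u\|$ for all $u$ supported in $G$. Then for every $r$ on $G$ there is a $v$ with $Lv=r$ on $G$ and $\|v\|\le e^{2\kappa}\|r/\mu\|$.

*Proof.* The restriction of $L_\tau(L_\tau)^*$ to $G$ is positive definite. Solve $L_\tau(L_\tau)^*u=e^{-\tau m}r$ on $G$, and put $\tilde v=(L_\tau)^*u$. Then
$$\|\tilde v\|^2=\langle u,e^{-\tau m}r\rangle\le\|\mu u\|\,\|r/\mu\|\le\|\tilde v\|\,\|r/\mu\|.$$
Take $v=e^{\tau m}\tilde v$, and note that $\tau m\le2\kappa$ on its support. ∎

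## III. Two-parameter difference equations

The Bianchi I LRS constraint with cosmological constant, in the form studied in [8], is
$$\frac1mD_nD_mt+\frac1{4n}D_m^2t=\beta t.\tag{2}$$
By an *exact solution* we mean an array that satisfies (2) at every site of $G=\{1,\dots,N\}^2$, together with
$$t_{0,m}=t_{n,0}=0,\qquad t_{n,\pm1}=0.\tag{3}$$
The first two conditions are those of [8]. The last ensures that (2) holds on $G$ whether $t$ is continued evenly or oddly in $m$. It only makes existence harder, and Theorem 1 remains true without it.

Put $x=nh$, $y=mh$ and $\|t-\psi\|_\infty=\max_{0\le n,m\le N}|t_{n,m}-\psi(x,y)|$. We call a sequence of exact solutions $t^N$ *pre-classical, with limit* $\psi$, if $\psi$ is continuous on $[0,1]^2$ and $\|t^N-\psi\|_\infty\to0$. The differences between neighboring sites then tend to zero uniformly.

The Wheeler–DeWitt equation corresponding to (2) is
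$$W\psi\equiv(4x\partial_x\partial_y+y\partial_y^2)\psi=b\,xy\,\psi.\tag{4}$$
Let $\mathcal P_b$ be the space of continuous functions on $[0,1]^2$ that vanish on both axes and solve (4) in the interior as distributions.

**Theorem 1.**

(i) Suppose $\beta_NN^3\to b\in\mathbb R$. A function $\psi$ is the limit of a pre-classical sequence if and only if $\psi\in\mathcal P_b$. If instead $|\beta_N|N^3\to\infty$, the only limit is zero.

(ii) The elements of $\mathcal P_b$ are exactly the functions
$$\psi(x,y)=x^{1/4}\Big[\exp\big(\tfrac b6x^{3/2}J\big)B\Big]\big(y/x^{1/4}\big),\qquad JB(z)=\int_0^zz'B(z')\,dz',\tag{5}$$
where $B$ is continuous on $[0,\infty)$, $B(0)=0$, and $B(z)=o(z)$ at infinity. The spaces $\mathcal P_b$ are all isomorphic. For each $b$, every continuous $g$ on $[0,1]$ with $g(0)=0$ occurs as a final profile $\psi(1,\cdot)$.

(iii) Let $\beta=b/N^3$. For every $\psi$ in the span of the basis (9) below, which is dense in $\mathcal P_b$, there are exact solutions with $\|t^N-\psi\|_\infty\le CN^{-1/4}$. For every nonzero $\psi\in\mathcal P_b$ and every sequence of exact solutions,
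$$\liminf_{N\to\infty}N^{1/4}\|t^N-\psi\|_\infty>0.$$

The proof occupies parts A to D.

### A. From approximate to exact solutions

**Proposition 1.** Let $t$ satisfy (3), and let $\varrho$ be its residual in (2). Let $t'$ be the exact solution that minimizes $\|D_m(t'-t)\|$. Then, for every $\beta$ and $N$,
$$\|t'-t\|_\infty\le2e^{2\kappa}N^2\Big(\sum_Gn|\varrho|^2\Big)^{1/2},\qquad\kappa=(1+2|\beta|N^3)^{2/3}.$$

*Proof.* Put $b=\beta N^3$ and $v=\frac N2D_mt$. Conditions (3) say that $v$ vanishes on both axes and that $t=Iv$, where
$$(Iv)_{n,m}=2h\,(v_{n,m-1}+v_{n,m-3}+\cdots)$$
and the sum runs over positive indices. Multiplying (2) by $2Nnm$ gives
$$Lv\equiv(4\Theta_n+\Theta_m)v-2bxy\,Iv=2Nnm\,\varrho.\tag{6}$$

Let $\tau=\kappa h$. The operator $I_\tau$ is a convolution in $m$, and its kernel has $\ell^1$ norm $h/\sinh\tau\le1/\kappa$. Let $V$ denote $2bxyI$ followed by restriction to $G$. Since $h\le1/m$ on $G$,
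$$\|y^{-1/2}V_\tau v\|^2=4b^2h\sum_G\frac{x^2|I_\tau v|^2}n\le\frac{4b^2}{\kappa^2}\|v\|^2.$$
Take the adjoint of this bound, and apply Lemma 2 with $Y=1$ and $Z=4\Theta_n$. For $u$ supported in $G$ we obtain
$$\|(L_\tau)^*u\|\ge\big(2\sqrt\kappa-2|b|/\kappa\big)\|\sqrt y\,u\|\ge\|\sqrt y\,u\|.$$

By Lemma 3, the least-norm solution of $L\,\delta v=-Lv$ on $G$ satisfies $\|\delta v\|\le e^{2\kappa}\|y^{-1/2}Lv\|$. Since $(m-1)+(m-3)+\cdots\le m^2/4$, the Cauchy–Schwarz inequality gives $|I\delta v|\le y\sqrt n\,\|\delta v\|$. As $t'-t=I\delta v$,
$$\|t'-t\|_\infty\le e^{2\kappa}N^{1/2}\|y^{-1/2}Lv\|,\qquad\|y^{-1/2}r\|^2=N\sum_G\frac{|r|^2}{nm^2}.\tag{7}$$
Inserting (6) finishes the proof. ∎

### B. The continuum solutions and a basis

Define
$$R\psi(x,y)=xy^2\int_0^1\!\!\int_0^1s^4\sigma\,\psi(s^4x,s\sigma y)\,ds\,d\sigma.$$
On monomials,
$$R\,x^iy^j=\frac{x^{i+1}y^{j+2}}{(4i+j+5)(j+2)}.$$
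Thus $WR\psi=xy\psi$ for polynomials, and by approximation for all continuous $\psi$. The kernel of $R$ is positive, so iteration gives
$$|R^l\psi|\le\frac{(xy^2)^l}{10^l\,(l!)^2}\sup|\psi|.\tag{8}$$
Hence $1-bR$ is invertible on $C([0,1]^2)$. Since $R\psi$ vanishes on the axes and $W(1-bR)\psi=W\psi-bxy\psi$, the operator $1-bR$ maps $\mathcal P_b$ isomorphically onto $\mathcal P_0$.

To find $\mathcal P_0$, put $z=y/x^{1/4}$ and $\psi=x^{1/4}\chi(x,z)$. Then $W\psi=4x\,\partial_x\partial_z\chi$. With each point $(x,z)$, the domain contains the rectangle $(0,x]\times(0,z]$. So $\chi(x,z)-\chi(x',z)$ is independent of $z$, and it vanishes as $z\to0$. Therefore $\chi=B(z)$.

Vanishing on the axes forces $B(0)=0$ and $B=o(z)$. Conversely, these conditions give $|\psi|\le\epsilon y+C_\epsilon x^{1/4}$ for every $\epsilon>0$, so that $\psi\in\mathcal P_0$. The maximum norm of $\psi$ equals $\sup|B(z)|/\max(1,z)$.

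Next, $R[x^aB(z)]=x^{a+3/2}JB(z)/(4a+5)$. It follows that
$$R^l[x^{1/4}B]=\frac{x^{1/4+3l/2}}{6^l\,l!}J^lB,$$
and summing the series for $(1-bR)^{-1}$ gives (5). To realize a profile $g$, take $B=e^{-bJ/6}g$ on $[0,1]$ and continue it as a constant. This proves (ii).

Our basis is
$$\psi_k=(1-bR)^{-1}\psi_k^0,\qquad\psi_k^0=y\,\phi(kx/y^4),\qquad k=1,2,\dots\tag{9}$$
The function $\psi^0_k$ corresponds to $B=z\phi(k\xi)$, with $\xi=z^{-4}$. To see that the span is dense, it suffices to approximate a $B$ with compact support in $(0,\infty)$. For such a $B$, the ratio $B/(z\phi(\xi))$ is a continuous function of $q=e^{-2\xi}\in[0,1]$. Choose a polynomial $\Pi(q)$ within $\epsilon$ of it. Then $|B-z\phi(\xi)\Pi(q)|\le\epsilon z$, and $\phi(\xi)q^{k-1}=\phi(k\xi)/k$. This proves density.

### C. Exact solutions for the basis elements

Fix $k$, let $\beta=b/N^3$, and write $\psi_k=\psi_k^0+\psi^1$ and $p=\partial_y\psi^1$. All derivatives $(x\partial_x)^i(y\partial_y)^j\psi_k^0$ are $O(y)$. We also have $x\partial_xR=R(x\partial_x+1)$ and $y\partial_yR=R(y\partial_y+2)$. Together with (8), this gives
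$$|(x\partial_x)^i(y\partial_y)^jp|\le C_{ij}\,xy^2\quad\text{on }(0,2]^2.\tag{10}$$

We take the trial array $Iv$, where
$$v=v^0+p,\qquad v^0=\partial_y\big[y\,e_n(w)\big]=(1-4w\partial_w)e_n(w),\qquad w=\frac{kh}{y^4}.$$
The array $v$ vanishes on the axes, so $Iv$ satisfies (3). Put $m_n=(kN^3/n)^{1/4}$. Then $nw=kx/y^4$ and $n/w=(m/m_n)^4$.

By Lemma 1(b) and (10), $v$ is uniformly bounded and has uniformly bounded variation in $y$. The Riemann sum $Iv$ therefore equals $\int_0^yv\,dy'+O(h)$, that is,
$$Iv-\psi_k=y\,[e_n(w)-\phi(nw)]+O(h).$$
The two parts of Lemma 1(c) now give
$$\|Iv-\psi_k\|_\infty\le C\sup_y\,y\min(1,h^2y^{-8})+Ch\le CN^{-1/4},\tag{11}$$
$$|Iv-\psi_k|\le y\,\phi\big((m/m_n)^4\big)+C(n^{-2}+h).\tag{12}$$

Since $(4x\partial_x+y\partial_y)p=W\psi^1=bxy\psi_k$, the residual is $Lv=r_1+r_2+r_3$, where
$$r_1=(4\Theta_n+\Theta_m)v^0,\qquad r_2=(4\Theta_n+\Theta_m-8x\partial_x-2y\partial_y)p,\qquad r_3=-2bxy\,(Iv-\psi_k).$$
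We estimate these in the norm appearing in (7).

*The term $r_1$.* Regard $v^0$ as a smooth function of real $m\ge0$. Lemma 1(a) gives $4\Theta_nv^0=-2m\partial_mv^0$, so $r_1=m(D_m-2\partial_m)v^0$. Lemma 1(b) gives $|\partial_m^3v^0|\le Cm^{-3}\min(1,(m/m_n)^4)$. By Taylor's formula, $|r_1|\le Cm^{-2}\min(1,(m/m_n)^4)$. Hence
$$\|y^{-1/2}r_1\|^2\le CN\sum_{n\le N}n^{-1}m_n^{-5}\le CN^{-3/2}.$$

*The term $r_2$.* Taylor's formula and (10) give $|r_2|\le Cxy^2(1/n+1/m)\le Chy$. When $n=1$ or $m=1$, the terms involving that index obey this bound separately. Hence
$$\|y^{-1/2}r_2\|^2\le CN^{-2}(1+\ln N).$$

*The term $r_3$.* By (12),
$$\|y^{-1/2}r_3\|^2=4b^2h^3\sum_Gn|Iv-\psi_k|^2\le Ch^5\sum_{n\le N}n\,m_n^3+Ch^2\le CN^{-3/2}.$$

Altogether, $\|y^{-1/2}Lv\|\le CN^{-3/4}$. By (7) and (11), the corrected array is an exact solution within $CN^{-1/4}$ of $\psi_k$. This is the upper bound in (iii).

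The constants are uniform for bounded $b$, and $\psi_k$ depends continuously on $b$. So each $\psi_k$ is a pre-classical limit whenever $\beta_NN^3\to b$. The functions whose distance from the exact solutions tends to zero form a closed subspace. By density, this subspace contains $\mathcal P_b$, which proves sufficiency in (i).

### D. Necessity and optimality

Let $t^N$ be pre-classical with limit $\psi$. By (3), $\psi$ vanishes on the axes. Multiply (2) by $N^3xy$, pair it with a smooth test function supported in the open square, and sum by parts. If $\beta_NN^3\to b$, the limit is the weak form of (4). If $|\beta_N|N^3\to\infty$, dividing by $\beta_NN^3$ gives $xy\psi=0$. This completes (i).

For the lower bound, let $\psi$ be given by (5), and suppose that $N^{1/4}\|t^N-\psi\|_\infty\to0$ along a subsequence. Put $\eta=m/N^{3/4}$. Since $\psi-x^{1/4}B(z)=O(x)$, for fixed $n$ we have
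$$N^{1/4}t^N_{n,m}\to U_n(\eta)=n^{1/4}B(\eta/n^{1/4})$$
locally uniformly in $\eta>0$.

At $n=1$, equation (2) reads $m^{-1}D_mt_2+\frac14D_m^2t_1=\beta t_1$. Multiply it by $N^{7/4}$ and pass to the weak limit. Since $\beta N^{3/2}\to0$, we get $2U_2'+\eta U_1''=0$. Thus $2U_2+\eta U_1'-U_1$ is a constant $c$.

Put $F(s)=B(\eta)/\eta$, with $e^s=\eta^{-4}$. The last relation becomes
$$2F(s+\ln2)-4F'(s)=c\,e^{s/4}.$$
Because $B(0)=0$, we have $F=o(e^{s/4})$ as $s\to+\infty$. Integrating the equation then forces $c=0$. Consequently $H=e^{-s}F$ satisfies $H'(s)=H(s+\ln2)-H(s)$ and tends to zero at $+\infty$. It follows that
$$H(s)=\int_s^{s+\ln2}H(s')\,ds'.$$
Since $\ln2<1$, taking the supremum of $|H|$ over any half-line $[s_0,\infty)$ gives $H=0$. So $B=0$ and $\psi=0$. Theorem 1 is proved. ∎

It was noted in [8] that a small cosmological term generates positive powers of $m$. These are the terms $b^lR^l\psi^0$ of the series for $(1-bR)^{-1}\psi^0$. They are fixed by the vacuum solution $\psi^0$ and add no freedom.

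A large $\beta$ in fact obstructs smoothness. Let $\omega$ be the largest difference between adjacent sites in the $3\times5$ block centered at $(n,m)$. Then (2) gives
$$|\beta|\,|t_{n,m}|\le(4/m+1/n)\,\omega.$$
For the value $\beta=1/6$ used in [8], every solution has $\omega\ge\frac23|t_{n,m}|$ at $n=m=20$. A related large-volume problem is known in the isotropic model [14].

## IV. Three-parameter difference equations

The full Bianchi I constraint, with the inverse-triad function approximated as in [4,8], is
$$Qt\equiv(\Theta_1\Theta_2+\Theta_2\Theta_3+\Theta_3\Theta_1)t=\beta\,m_1m_2m_3\,t.\tag{13}$$
Exact solutions now satisfy (13) on $G=\{1,\dots,N\}^3$ and vanish when any $m_i=0$.

Put $x_i=m_ih=e^{s_i}$, $T=s_1+s_2+s_3$ and $\beta=b/N^3$. The Wheeler–DeWitt equation is
$$4\Box\psi=be^T\psi,\qquad\Box=\partial_{s_1}\partial_{s_2}+\partial_{s_2}\partial_{s_3}+\partial_{s_3}\partial_{s_1}=3\partial_T^2-\tfrac12\Delta,\tag{14}$$
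where $\Delta$ is the Laplacian on the planes of constant $T$. We write $|t|_2^2=h^3\sum_G|t|^2$ for the mean-square norm.

**Theorem 2.** Let $b\in\mathbb R$, and let $\psi$ solve (14) with smooth, compactly supported Cauchy data at $T=0$. Then there are exact solutions of (13) with $|t^N-\psi|_2\to0$. If $b=0$, the convergence can be made uniform.

*Proof.* We first treat the vacuum, then prove the analogue of Proposition 1, and finally combine the two.

*Step 1: the vacuum.* A solution $\psi^0$ of $\Box\psi^0=0$ with such data has compact spatial support and is $O(|T|^{-1/2})$ [15]. It therefore tends to zero at infinity in $\mathbb R^3$.

The kernel $\Phi(s)=\prod_j\phi(e^{s_j})$ has Fourier transform $\prod_j2^{i\lambda_j-1}\Gamma(1-i\lambda_j)$, which has no zeros. Choose a Schwartz function $a$, with $\hat a$ compactly supported, such that $\psi^0*a$ is uniformly within $\epsilon$ of $\psi^0$. Define $\tilde a$ by $\hat{\tilde a}=\hat a/\hat\Phi$, and put $\varphi=\psi^0*\tilde a$. Then $\Box\varphi=0$, the function $\varphi$ tends to zero at infinity, its derivatives are bounded, and $\varphi*\Phi=\psi^0*a$. Set
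$$t^0_{m_1m_2m_3}=\int\prod_je_{m_j}(w_j)\,\varphi(s)\,d^3s,\qquad w_j=he^{-s_j}.$$
By Lemma 1(a), $\Theta_j$ acts on the kernel as $-2\partial_{s_j}$. Integration by parts gives $Qt^0=0$, and $t^0$ vanishes when any $m_j=0$.

Replacing each $e_{m_j}(w_j)$ by $\phi(m_jw_j)$ turns the integral into $\varphi*\Phi$. Both kernels have bounded $L^1$ norm. Fix $\alpha\in(0,1)$. On the region where some $w_j\ge\alpha$, $\varphi$ tends uniformly to zero as $N\to\infty$. On the complement, the kernels differ by $O(\alpha^2)$ in $L^1$, by Lemma 1(c). Hence $t^0\to\psi^0*a$ uniformly. Letting $\epsilon\to0$ sufficiently slowly gives exact vacuum solutions that converge uniformly to $\psi^0$.

*Step 2: correction.* Let $E=\Theta_1+\Theta_2$, and let $u$ be supported in $G$. From (1),
$$4\|\sqrt{m_1}\,u\|^2=\langle u,[E,K_1]u\rangle\le2\|Eu\|\,\|K_1u\|.$$
Also $\|K_1u\|\le2\|m_1u\|\le2\sqrt N\,\|\sqrt{m_1}\,u\|$. Together these give $\|\sqrt{x_1}\,u\|\le\|Eu\|$.

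Apply Lemma 2 to $iQ$ in the index $m_3$, with $Y=iE$, $Z=i\Theta_1\Theta_2$ and $\tau=\kappa h$. Combined with the last inequality, applied to $\sqrt{x_3}\,u$, it gives
$$\|(Q_\tau)^*u\|\ge2\sqrt\kappa\,\|\sqrt{x_1x_3}\,u\|.$$
On $G$ we have $e^T\le\sqrt{x_1x_3}$. With $2\sqrt\kappa=1+|b|$, Lemma 3 therefore applies to $L=Q-be^T$ and $\mu=\sqrt{x_1x_3}$. Note that $|v|_2\le\|v\|$ and $\|r/\mu\|\le|e^{-T}r|_2$. So every array $t$ that vanishes when any $m_i=0$ has a nearby exact solution $t'$, with
$$|t'-t|_2\le e^{2\kappa}\,|e^{-T}Lt|_2.\tag{15}$$

*Step 3: the cosmological term.* Let $\theta$ be smooth, with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $0<\delta<1/2$, let $\psi^\delta$ solve
$$4\Box\psi^\delta=b\,\theta(e^T/\delta)\,e^T\psi^\delta$$
with the same data as $\psi$. Then $\psi^\delta=\psi$ wherever $e^T\ge2\delta$.

For $T\le0$, let $M(T)$ be the supremum over $[T,0]$ of the square root of the free wave energy of $\psi^\delta$. The energy inequality gives
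$$\|\psi^\delta(T)\|_{L^2}\le C\big(1+|T|M(T)\big),\qquad M(T)\le C+C\int_T^0e^{T'}\|\psi^\delta(T')\|_{L^2}\,dT'.$$
Since $|T|e^T$ is integrable on $T\le0$, Gronwall's inequality bounds $M$ independently of $\delta$. The same argument applies to spatial derivatives, and to $\psi$. By Sobolev's inequality,
$$|\psi|+|\psi^\delta|\le C(1+|T|)\qquad(T\le0),\tag{16}$$
with $C$ independent of $\delta$.

Let $\psi^0$ be the vacuum solution that equals $\psi^\delta$ for $e^T\le\delta$. The difference $\psi^1=\psi^\delta-\psi^0$ is smooth on $[0,2]^3$ and vanishes near the coordinate planes. Take $t=t^0+\psi^1$, where the $t^0$ are the exact vacuum solutions from Step 1 converging to $\psi^0$. For fixed $\delta$, uniformly on $G$,
$$t=\psi^\delta+o(1),\qquad e^{-T}Lt=b\,[\theta(e^T/\delta)-1]\,\psi^\delta+o(1).$$
By (15) and (16),
$$\limsup_{N\to\infty}|t'-\psi|_2^2\le C\int_{[0,1]^3\cap\{e^T\le2\delta\}}(1+|T|)^2\,d^3x.$$
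Here the lattice sum is bounded by the integral because $|T|$ decreases in each $x_i$. The right side tends to zero with $\delta$, which completes the proof. ∎

## V. Discussion

We have replaced the approximate solutions of [8] by exact ones, with a complete classification in the continuum limit and the optimal rate of convergence. The method is constructive: expand the desired solution in the basis (9), form the trial arrays of Section III C, and solve one sparse constrained least-squares problem. The bounds hold on the whole grid, including the unstable region $m>4n$ of [10]. The instability of the recursion thus does not prevent smooth exact solutions from existing.

In this limit the cosmological constant does not enlarge the pre-classical solution space, contrary to the suggestion in [8]. The vacuum integer sector already contains every wave-packet profile.

Our results do not contradict the calculations of [3,4], which exclude alternating behavior at infinity on a fixed lattice. An alternating component is indeed present in our trial arrays. By Lemma 1(c) it lies near $m^4n\sim N^3$ and has amplitude of order $(Nn)^{-1/4}$, so it disappears in the continuum limit. What remains of the obstruction in the LRS model is the lower bound in Theorem 1(iii).

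The results have definite limits. They concern finite grids and the $1/n$ form of the inverse-triad function used in [4,8]. The constants grow with $|b|$, and the bounds are not informative at the value $b\approx2600$ of the example in [8]. For the full model with $b\ne0$ we have proved convergence only in mean square. We make no claim about a physical inner product.
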